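\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
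\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Diagonally $F$-regular singularities]{The Singularities of Diagonally $F$-regular Algebras and Symbolic Powers on Fano Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvajal-Rojas and Smolkin asked whether rings of $F$-signature greater than $1/2$ are diagonally $F$-regular, and whether diagonal $F$-regularity can be recognized from log discrepancies. We answer the first question negatively in every dimension $d\geq 3$ and every odd characteristic. We answer the second in dimension three: a complex threefold is of diagonally $F$-regular type exactly when all its singularities are ordinary double points. In every dimension, we show that diagonally $F$-regular singularities have a small terminal modification, but that no lower bound on the minimal log discrepancy is sufficient. Finally, we prove the Ein--Lazarsfeld--Smith containment, up to integral closure, for cones over very general complete intersections in $\bP^{N-1}_\bC$ whose degrees add up to at most $N/2$.
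\end{abstract}
\maketitle

\section{Introduction}

Which singular rings compare symbolic and ordinary powers as well as regular rings do? That is, when do we have
\begin{equation}\label{eq.ELS}
\fp^{(hn)}\subset \fp^n \qquad \text{for all } n\geq 1 \text{ and all primes } \fp \text{ of height } h\,?
\end{equation}

For regular rings, \eqref{eq.ELS} is due to Ein--Lazarsfeld--Smith \cite{ELS}, M.~Hochster and C.~Huneke \cite{HH}, and L.~Ma and K.~Schwede \cite{MS}. For singular rings, one usually allows a constant larger than $h$. Huneke--Katz--Validashti found such a constant for isolated singularities \cite{HKV}, and T.~Polstra did so for strongly $F$-regular domains \cite{Pol}. Recently, H.~Luo and Polstra made the latter result effective \cite{LP}. They proved that $\fp^{(\lceil h/s\rceil n)}\subset\overline{\fp^n}$, where $s$ is the $F$-signature and the bar denotes integral closure. This gives the constant $h$ only when $s=1$, that is, when the ring is regular.

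J.~Carvajal-Rojas and D.~Smolkin introduced \emph{diagonally $F$-regular} algebras and proved that they satisfy \eqref{eq.ELS} itself \cite{CRS}. The cones over $\bP^r\times\bP^s$ are examples. J.~Page, Smolkin and K.~Tucker found more among Hibi rings, together with a Hibi ring that is not diagonally $F$-regular \cite{PST}. The general obstructions given in \cite{CRS} are strong $F$-regularity and torsion-freeness of the class group. That paper asks whether every ring of $F$-signature greater than $1/2$ is diagonally $F$-regular \cite[Question 5.4]{CRS}. It also asks whether complex varieties of diagonally $F$-regular type can be characterized by log discrepancies \cite[Question 6.3]{CRS}.

We approach both questions, and \eqref{eq.ELS}, through one inequality. Let $R$ be a domain of characteristic $p$ and let $q=p^e$. For $u\in R^{1/q}$, let $J(u)$ be the ideal of values at $u$ of all $R$-linear maps $R^{1/q}\to R$. Suppose $R_\fp$ is regular, take $g\in\fp^{(hn)}$, and put $u=g^{\lceil q/n\rceil/q}$. For a valuation $v$ that is nonnegative on $R$, consider the chain
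\begin{equation}\label{eq.chain}
v(\fp)\overset{(1)}{\leq} v\big(J(u)\big)\overset{(2)}{\leq} v(u)\leq \Big(\frac1n+\frac1q\Big)v(g).
\end{equation}
Inequality (1) is the pigeonhole argument of \cite{HH}. If (2) holds for all $v$ and $q$, then $g\in\overline{\fp^n}$. We show that diagonal $F$-regularity implies a strong form of (2), and that (2) in turn severely restricts the singularities. Below, $I_e(\fa)=\{x\in R\mid J(x^{1/q})\subset\fa\}$.

\begin{thmA}[Theorems \ref{thm.containment}, \ref{thm.terminal} and \ref{thm.mult}]
Let $R$ be a diagonally $F$-regular domain over a perfect field.
\begin{enumerate}
\item[(a)] $I_e(\fa)\subset\fa^q$ for every ideal $\fa$ and every $q=p^e$.
\item[(b)] $R(nD)=R(D)^n$ for every Weil divisor $D$ and every $n\geq1$.
\item[(c)] The blowup $Y\to\Spec R$ of $R(-K_R)$ is small, $K_Y$ is Cartier, and $Y$ is terminal. In particular, $R$ is regular in codimension two.
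\item[(d)] A hypersurface point of $\Spec R$ of dimension $d\geq2$ has multiplicity at most $d/2+1+\sqrt{d\log d}$.
\end{enumerate}
\end{thmA}

No $\mathbb Q$-Gorenstein hypothesis is needed. In dimension three, these restrictions leave only the cone over $\bP^1\times\bP^1$. This answers the second question for threefolds.

\begin{thmB}[Theorem \ref{thm.threefold}]
For a normal complex affine threefold $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is of diagonally $F$-regular type.
\item[(b)] Every singular point of $X$ is an ordinary double point.
\item[(c)] $X$ is klt, and $A_X(v)^3\vol(v)\geq16$ for every real valuation $v$ centered at a closed point, where $A_X$ is the log discrepancy.
\end{enumerate}
\end{thmB}

Our next result answers the first question negatively. It also shows that large log discrepancies do not suffice in higher dimensions.

\begin{thmC}[Theorems \ref{thm.signature} and \ref{thm.mld}]\leavevmode
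\begin{enumerate}
\item[(a)] For every $d\geq3$ and every odd $p$, there is a $d$-dimensional isolated hypersurface singularity of characteristic $p$ that has $F$-signature greater than $1/2$ and is not diagonally $F$-regular.
\item[(b)] There are complex isolated hypersurface singularities with arbitrarily large minimal log discrepancy that are not of diagonally $F$-regular type.
\end{enumerate}
\end{thmC}

On the other hand, inequality (2) can be checked directly, up to a small error, on many rings whose $F$-signature is tiny.

\begin{thmD}[Theorem \ref{thm.fano}]
Let $R=\bC[x_1,\dots,x_N]/(f_1,\dots,f_c)$, where the $f_i$ are very general forms whose degrees add up to at most $N/2$. Let $d=\dim R$. For every prime $\fp$ of height $h$ and every $n\geq 1$,
\[
\fp^{(hn)}\subset\overline{\fp^n}\qquad\text{and}\qquad\fp^{(h(n+d-1))}\subset\fp^n .
\]
The same holds for the Fermat hypersurface of degree at most $N/2$.
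\end{thmD}

For Fermat hypersurfaces of degree $N/2$, the constant provided by \cite{LP} grows exponentially in $N$; see Remark \ref{rem.small}. The degree bound in Theorem D agrees, to first order, with the obstruction in Theorem A(d).

Three things are left open. We do not characterize diagonally $F$-regular type in dimension four or more. We do not know whether the rings of Theorem D are diagonally $F$-regular; in particular, we do not decide the part of \cite[Question 5.4]{CRS} about quadrics. We also do not claim that \eqref{eq.ELS} fails for the rings of Theorem C.

\begin{convention}
The letter $k$ denotes a perfect field of characteristic $p>0$, and $q=p^e$. Rings of characteristic $p$ are domains essentially of finite type over $k$, or completions of their local rings. Local rings are taken at closed points unless we say otherwise. Valuations are extended uniquely to $q$-th roots.
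\end{convention}

\section{Preliminaries}

Put $\sC_e=\Hom_R(R^{1/q},R)$. For $u\in R^{1/q}$ and an ideal $\fa\subset R$, set
\[
J(u)=\{\varphi(u)\mid\varphi\in\sC_e\},\qquad I_e(\fa)=\{x\in R\mid J(x^{1/q})\subset\fa\}.
\]
Note that $J(us)\subset J(u)$ for $s\in R^{1/q}$. If $(R,\fm)$ is local of dimension $d$, its $F$-signature is $s(R)=\lim_e \ell(R/I_e(\fm))/q^d$ \cite{Tuc}.

We will use Fedder's description of $\sC_e$ \cite{Fed}. Let $P$ be a polynomial or power series ring in $N$ variables, and let $\fn$ be the ideal of the variables. Let $\Phi_P$ be the standard generator of $\Hom_P(P^{1/q},P)$, which is homogeneous of degree $-N(q-1)/q$. Suppose $R=P/(f_1,\dots,f_c)$ is a complete intersection, and put $f=f_1\cdots f_c$. Then $\sC_e$ is generated over $R^{1/q}$ by the map $\Phi$ induced by $\Phi_P(f^{(q-1)/q}\cdot-)$. In particular,
\begin{equation}\label{eq.Fedder}
xf^{q-1}\in\fa^{[q]}\ \Longrightarrow\ x\in I_e(\fa R),\qquad\text{and}\qquad R/I_e(\fn R)=P/(\fn^{[q]}:f^{q-1}).
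\end{equation}

Following \cite[Definitions 3.1 and 3.2]{CRS}, let $\sD^{(n)}_e\subset\sC_e$ consist of the maps that lift to $R^{\otimes_k n}$ along the multiplication map $R^{\otimes_k n}\to R$. These form a Cartier algebra $\sD^{(n)}$; in particular, they are closed under composition. One says that $\sD^{(n)}$ is \emph{$F$-regular} if for every $0\neq c\in R$ there are $e>0$ and $\varphi\in\sD^{(n)}_e$ with $\varphi(c^{1/q})=1$. The ring $R$ is \emph{diagonally $F$-regular} if this holds for all $n$. This is a local condition. It holds for smooth algebras, and it implies normality \cite[Proposition 5.1]{CRS}.

\begin{lemma}\label{lem.intrinsic}
A map $\varphi\in\sC_e$ lies in $\sD^{(n)}_e$ if and only if there are finitely many $\varphi_{ji}\in\sC_e$ such that
\begin{equation}\label{eq.intrinsic}
\varphi(u_1\cdots u_n)=\sum_j\varphi_{j1}(u_1)\cdots\varphi_{jn}(u_n)\qquad\text{for all }u_1,\dots,u_n\in R^{1/q}.
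\end{equation}
\end{lemma}

\begin{proof}
As $k$ is perfect, $(R^{\otimes_k n})^{1/q}=(R^{1/q})^{\otimes_k n}$. As $R^{1/q}$ is finitely presented, the $R^{\otimes_k n}$-dual of this module is $\sC_e^{\otimes_k n}$; cf.\ \cite[Corollary 3.10]{Smo}. The element $\sum_j\varphi_{j1}\otimes\cdots\otimes\varphi_{jn}$ lifts $\varphi$ precisely when \eqref{eq.intrinsic} holds.
\end{proof}

For a local ring $(R,\fm)$, let $R'$ be the completion of $R\otimes_k\bar k$ at a maximal ideal. We call $R'$ the \emph{geometric completion}. The map $R\to R'$ is faithfully flat, $\fm R'$ is the maximal ideal, and $R'^{1/q}=R^{1/q}\otimes_RR'$. Hence $I_e(\fa R')=I_e(\fa)R'$.

\begin{lemma}\label{lem.formal}
For isolated singularities of positive dimension, diagonal $F$-regularity depends only on the geometric completion.
\end{lemma}

\begin{proof}
If $0\neq c\in\fm$, then $R_c$ is regular. By \cite[Proposition 2.4 and Lemma 5.10]{CRS}, the algebra $\sD^{(n)}$ is therefore $F$-regular if and only if $\varphi(\fm^{1/q})\not\subset\fm$ for some $e>0$ and $\varphi\in\sD_e^{(n)}$. Put $M=R^{1/q}$. By Lemma \ref{lem.intrinsic}, $\sD^{(n)}_e$ is the kernel of the natural map
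\[
\sC_e\longrightarrow \Hom_R(M^{\otimes_Rn},R)\big/\operatorname{im}\big(\sC_e^{\otimes_Rn}\big).
\]
The formation of this kernel commutes with $R\to R'$, so the condition can be tested over $R'$.
\end{proof}

\section{Splitting ideals and discrepancies of diagonally $F$-regular rings}

In this section we prove the first three parts of Theorem A. We begin with a strong form of inequality (2) in \eqref{eq.chain}.

\begin{theorem}\label{thm.containment}
Let $R$ be diagonally $F$-regular.
\begin{enumerate}
\item[(a)] We have $u^q\in J(u)^q$ for all $u\in R^{1/q}$. Hence $I_e(\fa)\subset\fa^q$ for all ideals $\fa$.
\item[(b)] We have $R(nD)=R(D)^n$ for all Weil divisors $D$ and all $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), choose $\varphi\in\sD^{(q)}_{e'}$ with $\varphi(1)=1$. Composing $\varphi$ with itself, we may assume that $e'\geq e$. Since $u^q\in R$, equation \eqref{eq.intrinsic} gives
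\[
u^q=\varphi(u^q)=\sum_j\varphi_{j1}(u)\cdots\varphi_{jq}(u).
\]
Each $\varphi_{ji}$ restricts to an element of $\sC_e$, so the right-hand side lies in $J(u)^q$.

For (b), we may change $D$ by a principal divisor and assume that $I=R(D)$ is an ideal. Take $0\neq g\in R(nD)$, and choose $\varphi\in\sD^{(n)}_e$ with $\varphi(g^{n/q})=1$. Put $j=\lceil q/n\rceil$ and $u=g^{j/q}$. At each height one prime $\mathfrak q$ we have $u\in IR_{\mathfrak q}^{1/q}$. As $I$ is reflexive, it follows that $J(u)\subset I$. Since $nj\leq q+n$, the element $g^{(q+n)/q}$ is a product of $n$ multiples of $u$. Therefore
\[
g=\varphi\big(g^{(q+n)/q}\big)\in J(u)^n\subset I^n
\]
by \eqref{eq.intrinsic}. The other inclusion is clear.
\end{proof}

\begin{remark}
Taking $\fa=\fm$ in (a) gives $s(R)\geq e(R)/d!$, where $e(R)$ is the multiplicity. It also shows that the Frobenius $\alpha$-invariant of \cite{Pan,TY} equals $1$. For arbitrary strongly $F$-regular rings, this invariant is at least $s(R)$ \cite{LP}.
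\end{remark}

\begin{theorem}\label{thm.terminal}
Let $R$ be diagonally $F$-regular, and let $Y\to\Spec R$ be the blowup of $R(-K_R)$. Then $Y$ is normal, $Y\to\Spec R$ is small, $-K_Y$ is Cartier and relatively ample, and $Y$ is terminal. In particular, $R$ is regular in codimension two.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.containment}(b), $Y=\Proj\bigoplus_nR(-nK_R)$. Thus $Y$ is normal and small over $\Spec R$, and $\sO_Y(-K_Y)=\sO_Y(1)$; see \cite[Lemma 6.2]{KM}.

Let $K$ be the fraction field of $R$ and let $d$ be its transcendence degree over $k$. Suppose that $E$ is an exceptional divisor over $Y$ with discrepancy $b\leq0$. Let $(V,\pi,\kappa)$ be its valuation ring, let $v$ be its valuation, and let $\eta\in Y$ be its center. Then $\kappa$ has transcendence degree $d-1$, and $\kappa(\eta)$ has transcendence degree at most $d-2$. We will contradict Theorem \ref{thm.containment}(a) with $q=p$.

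Duality for Frobenius identifies $\Hom_K(K^{1/p},K)$ with $(\omega_K^{1-p})^{1/p}$. Under this identification, the maps that preserve a normal model correspond to the sections of $(1-p)$ times its canonical divisor. Let $\theta$ generate $\omega_Y^{-1}$ at $\eta$. Then $\pi^{b}\theta$ generates $\omega_V^{-1}$. Let $\Phi_V$ be the generator of $\Hom_V(V^{1/p},V)$ corresponding to $(\pi^b\theta)^{p-1}$. Since $R((1-p)K_R)\subset\sO_{Y,\eta}\,\theta^{p-1}$, every $\varphi\in\sC_1$ has the form
\[
\varphi=\Phi_V\big(t^{1/p}\cdot-\big),\qquad t\in\pi^{-b(p-1)}\sO_{Y,\eta}.
\]
As $b\leq0$, the element $t$ lies in $V$ and its residue lies in $\kappa(\eta)$.

The rule $w\mapsto\Phi_V(\pi^{(p-1)/p}w)\bmod\pi$ on $V^{1/p}$ induces a $\kappa$-linear map $\lambda\colon\kappa^{1/p}\to\kappa$. The $\kappa$-span of $\kappa(\eta)^{1/p}$ has dimension at most $p^{d-2}$, whereas $[\kappa^{1/p}:\kappa]=p^{d-1}$. Hence there is a unit $w\in V^{1/p}$ whose residue $\bar w$ satisfies $\lambda\big(\bar w\,\kappa(\eta)^{1/p}\big)=0$. Put $u=\pi^{(p-1)/p}w$. Then $\varphi(u)\in\pi V$ for all $\varphi\in\sC_1$. Choose $0\neq z\in R$ with $zu\in R^{1/p}$. We get
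\[
v\big(J(zu)\big)\geq v(z)+1>v(zu),
\]
which contradicts $(zu)^p\in J(zu)^p$. Thus $Y$ is terminal.

A terminal scheme is regular in codimension two \cite[Theorem 2.29]{Kol13}. A small modification is an isomorphism over all points of codimension at most two. This gives the last statement.
\end{proof}

\section{On the class of diagonally $F$-regular hypersurfaces}

We now test the containment $I_e(\fa)\subset\fa^q$ on hypersurfaces. It passes to the geometric completion, so we are free to work there.

\subsection{Threefolds}

We need two obstructions. The second is the duality argument used by S.~Pande to bound the Frobenius $\alpha$-invariant of Fano varieties \cite{Pan}.

\begin{lemma}\label{lem.xy}
Let $R$ be the local ring at the origin of $xy=g(z_1,\dots,z_m)$, where $g(0)=0$. Suppose that for some positive weights, the weighted order of $g$ exceeds the sum of the weights of the $z_i$. Then $I_e(\fm)\not\subset\fm^q$ for all $e>0$.
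\end{lemma}

\begin{proof}
Comparing weights gives $g^{q-1}\in(z_1^q,\dots,z_m^q)$. Since $x^{q-1}(xy-g)^{q-1}\equiv x^{q-1}g^{q-1}$ modulo $x^q$, we have $x^{q-1}\in I_e(\fm)$ by \eqref{eq.Fedder}. Setting $y$ and all $z_i$ equal to zero shows that $x^{q-1}\notin\fm^q$.
\end{proof}

\begin{lemma}\label{lem.isotropic}
Let $R=k[[x_0,\dots,x_d]]/(f)$. Give the variables positive integer weights $w_i$, let $b$ be the weighted order of $f$, and take $A>0$ with $A\geq\sum w_i-b$. Let $\fa_j\subset R$ be the ideal generated by the monomials of weight at least $j$. Then
\[
\ell\big(R/I_e(\fm)\big)\leq2\,\ell\big(R/\fa_{\lceil Aq/2\rceil}\big),\qquad\text{and}\qquad\ell(R/\fa_j)\sim\frac{b\,j^d}{d!\prod w_i}\quad\text{as }j\to\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{eq.Fedder}, the ring $B=R/I_e(\fm)$ is Artinian Gorenstein or zero. Put $\fb=\fa_{\lceil Aq/2\rceil}B$. A monomial of weight greater than $(q-1)\sum w_i$ lies in $\fn^{[q]}$, so $\fb^2=0$. Hence $\ell(\fb)\leq\ell(0:_B\fb)=\ell(B/\fb)$, which gives the inequality. The asymptotic formula holds because the associated graded ring of the filtration $\fa_\bullet$ is a weighted hypersurface of degree $b$.
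\end{proof}

\begin{proposition}\label{prop.ODP}
Let $p$ be odd, and let $R$ be a singular three-dimensional local hypersurface. Then $R$ is diagonally $F$-regular if and only if it is an ordinary double point, meaning that its geometric completion is $\bar k[[x,y,z,w]]/(xy-zw)$.
\end{proposition}

\begin{proof}
The cone over $\bP^1\times\bP^1$ is diagonally $F$-regular \cite[Theorem 5.6]{CRS}. By Lemma \ref{lem.formal}, so is every ordinary double point.

Conversely, write the geometric completion as $\bar k[[x,y,z,w]]/(f)$, and suppose that the quadratic part of $f$ has rank at most three. We show that $I_e(\fm)\not\subset\fm^q$ for large $e$.

If the rank is two or three, we may change coordinates so that $f=xy-g(z,w)$, where the quadratic part of $g$ is a multiple of $z^2$. For the weights $(3,2)$, the order of $g$ is at least $6>5$. So Lemma \ref{lem.xy} applies.

If the rank is at most one, we may assume that the quadratic part of $f$ is a multiple of $x^2$. For the weights $(3,2,2,2)$, the order of $f$ is at least $6$, so we may take $A=3$ in Lemma \ref{lem.isotropic}. If $I_e(\fm)\subset\fm^q$, then $I_e(\fm)\subset\fa_{2q}$, and so $\ell(R/\fa_{2q})\leq2\,\ell(R/\fa_{\lceil3q/2\rceil})$. For large $q$ this is impossible, because $2^3>2\cdot(3/2)^3$.
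\end{proof}

\subsection{Large $F$-signature is not sufficient}

The next theorem answers \cite[Question 5.4]{CRS}. Its simplest case is the threefold $xy=z^2-w^3$ in characteristic $p\geq5$. The count of free summands is an instance of the Han--Monsky method \cite{HM}; compare \cite{CSTZ}.

\begin{theorem}\label{thm.signature}
Let $p$ be odd, let $m\geq1$, and let $b>2m$ be prime to $p$. Put $g=z^2-w_1^b-\dots-w_m^b$. The local ring $R$ of $xy=g$ at the origin is an isolated singularity of dimension $m+2$. It has $s(R)>1/2$, and it is not diagonally $F$-regular.
\end{theorem}

\begin{proof}
The singularity is isolated by the Jacobian criterion. Give $z$ weight $b$ and each $w_i$ weight $2$. Then $g$ has weight $2b>b+2m$. By Lemma \ref{lem.xy} and Theorem \ref{thm.containment}, $R$ is not diagonally $F$-regular.

Let $B_q=k[z,w_1,\dots,w_m]/(z^q,w_1^q,\dots,w_m^q)$, and let $\rho_q(i)$ be the rank of multiplication by $g^i$ on $B_q$. By \eqref{eq.Fedder}, $\ell(R/I_e(\fm))$ is the rank of
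\[
(xy-g)^{q-1}=\sum_{j=0}^{q-1}(xy)^{q-1-j}g^j
\]
on $k[x,y]/(x^q,y^q)\otimes_k B_q$. The first factor is the direct sum of the cyclic $k[xy]$-modules generated by $1$ and by $x^i$ and $y^i$ for $0<i<q$. For $\beta\in B_q$, the coefficient of $x^i(xy)^{q-1-i}$ in the image of $x^i\otimes\beta$ is $g^i\beta$. The same is true with $y^i$ in place of $x^i$. Hence
\[
\ell\big(R/I_e(\fm)\big)\geq2\sum_{i=1}^{q-1}\rho_q(i).
\]

Since $g$ is monic of degree two in $z$, we have $\rho_q(i)\geq(q-2i)q^m$ for $i<q/2$. After dividing by $q^{m+2}$, these terms contribute at least $1/2$ in the limit.

Now fix a power $q_0>b$ of $p$, and put $i_0=(q_0+1)/2$. The monomial $z^{q_0-1}w_1^b$ occurs in $g^{i_0}$ with coefficient $-i_0\neq0$, so $\rho_{q_0}(i_0)\geq1$. By flatness of Frobenius, $\rho_q(i)\geq(q/q_0)^{m+1}$ for all $i\leq i_0q/q_0$. There are $q/(2q_0)+O(1)$ such values of $i$ greater than $q/2$. Therefore $s(R)\geq\frac12+q_0^{-m-2}$.
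\end{proof}

\subsection{Multiplicities}

A strongly $F$-regular hypersurface of dimension $d$ can have multiplicity $d$. Diagonal $F$-regularity roughly halves this bound.

\begin{theorem}\label{thm.mult}
Let $R$ be a diagonally $F$-regular local hypersurface of dimension $d\geq2$ and multiplicity $r$. Then $r\leq d/2+1+\sqrt{d\log d}$.
\end{theorem}

\begin{proof}
Replace $R$ by its geometric completion $\bar k[[x_0,\dots,x_d]]/(f)$, with coordinates chosen so that $x_0^r$ occurs in $f$. Put $a=d+1-r$. As $R$ is $F$-pure, $a\geq0$. We may assume that $a<d/2$.

By Weierstrass preparation, $\sC_e$ is generated over $R$ by the maps $\psi_\beta=\Phi(x^{\beta/q}\cdot-)$ with $0\leq\beta_0<r$ and $0\leq\beta_i<q$ for $i\geq1$. Let $t$ be a large integer. Comparing orders, we see that $\psi_\beta$ maps $(\fm^{(t-1)q})^{1/q}$ into $\fm^{t-1-a}$. It maps it into $\fm^t$ when $|\beta|>a(q-1)$.

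Let $c_q$ be the number of $\beta$ with $|\beta|\leq a(q-1)$. The corresponding maps $\psi_\beta$ give a semilinear map
\[
\fm^{(t-1)q}\longrightarrow\big(\fm^{t-1-a}/\fm^t\big)^{\oplus c_q}.
\]
Its kernel lies in $I_e(\fm^t)$, which lies in $\fm^{tq}$ by Theorem \ref{thm.containment}. Hence
\[
\ell\big(\fm^{(t-1)q}/\fm^{tq}\big)\leq c_q\,\ell\big(\fm^{t-1-a}/\fm^t\big).
\]
Letting $t\to\infty$ gives $q^d\leq(a+1)c_q$. Hoeffding's inequality, applied to $\beta_1,\dots,\beta_d$, gives $c_q\leq rq^d\exp\big(-2(d/2-a)^2/d\big)$. Since $r(a+1)\leq(d+2)^2/4\leq d^2$, we conclude that $(d/2-a)^2\leq d\log d$.
\end{proof}

\section{Complex varieties of diagonally $F$-regular type}

A complex affine variety is of \emph{diagonally $F$-regular type} if, for every model over a finitely generated $\mathbb Z$-algebra $A\subset\bC$, the fibers over the closed points of a dense open subset of $\Spec A$ are diagonally $F$-regular \cite[\S6]{CRS}. We use the standard facts on spreading out finitely many modules, divisors and morphisms.

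\begin{proposition}\label{prop.charzero}
Let $X=\Spec R$ be of diagonally $F$-regular type. Then the blowup $Y\to X$ of $R(-K_X)$ is small, $-K_Y$ is Cartier and relatively ample, and $Y$ is terminal. In particular, $X$ is of klt type and is smooth in codimension two.
\end{proposition}

\begin{proof}
The variety $X$ is normal because its general reductions are. For each fixed $n$, the equality $R(-nK_X)=R(-K_X)^n$ can be checked on a general reduction, where it holds by Theorem \ref{thm.containment}. As before, $Y$ is then normal and small over $X$, and $-K_Y$ is Cartier and relatively ample.

An exceptional divisor over $Y$ spreads out, and its general reductions have the same discrepancy. That discrepancy is positive by Theorem \ref{thm.terminal}. Finally, let $H$ be a general member of $|-mK_Y|$ for large $m$. The pushforward of $\frac1mH$ is a klt boundary on $X$.
\end{proof}

The klt type assertion also follows from the bound $s(R)\geq1/d!$ and a theorem of R.~Ajit and D.~Apsley \cite{AA}.

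\begin{theorem}\label{thm.threefold}
For a normal complex affine threefold $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is of diagonally $F$-regular type.
\item[(b)] Every singular point of $X$ is an ordinary double point.
\item[(c)] $X$ is klt, and $A_X(v)^3\vol(v)\geq16$ for every real valuation $v$ centered at a closed point.
\end{enumerate}
\end{theorem}

\begin{proof}
The normalized volume $\inf_vA_X(v)^3\vol(v)$ of a smooth threefold point is $27$. By a theorem of Y.~Liu and C.~Xu \cite{LX}, a singular klt threefold point has normalized volume at most $16$, with equality exactly for the ordinary double point. So (b) and (c) are equivalent. If (b) holds, then general reductions of $X$ have only smooth points and ordinary double points. Thus (a) follows from Proposition \ref{prop.ODP}.

Assume (a), and let $\pi\colon Y\to X$ be as in Proposition \ref{prop.charzero}. A Gorenstein terminal threefold has only isolated hypersurface singularities \cite[Corollary 5.38]{KM}. We recall why such a threefold has no flipping curves.

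Suppose that $\pi$ contracts an irreducible curve $C$. By Kawamata--Viehweg vanishing, $R^1\pi_*\sO_Y=0$, so $C\cong\bP^1$. As $-K_Y$ is Cartier and $\pi$-ample, $-K_Y\cdot C\geq1$. By \cite[Theorem II.1.3]{Kol96}, the embedding $\bP^1\to Y$ deforms in a family of dimension at least $-K_Y\cdot C+3\geq4$. So $C$ moves. Since $X$ is affine, all the resulting curves are contracted by $\pi$. This contradicts the smallness of $\pi$.

Hence $X=Y$ has isolated hypersurface singularities. The rank of the quadratic part at a singular point is preserved under general reduction. By Proposition \ref{prop.ODP}, this rank is four.
\end{proof}

The ordinary double point of dimension three has minimal log discrepancy $2$. We next show that, in higher dimensions, no lower bound on this invariant implies diagonally $F$-regular type. The idea is to write down an equation $f$ such that every relevant monomial of $f^{q-1}$ involves almost all of the variables to a definite power.

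\begin{theorem}\label{thm.mld}
For every integer $L\geq2$, there is a complex isolated hypersurface singularity with minimal log discrepancy at least $L-1$ that is not of diagonally $F$-regular type.
\end{theorem}

\begin{proof}
Put $K=128L^2$, $M=LK$ and $B=\binom MK$. Take variables $z_1,\dots,z_M$, and a variable $x_\sigma$ for each $K$-element subset $\sigma\subset\{1,\dots,M\}$. Put $N=B+M$ and $T=4(B+N)$, and let
\[
m_j=z_j^K\prod_{\sigma\ni j}x_\sigma\qquad(1\leq j\leq M).
\]
Let $\fb$ be the ideal generated by the $m_j$ and the $T$-th powers of all the variables. Let $f$ be a general linear combination of these generators, and let $X=V(f)\subset\mathbb A^N$. By Bertini's theorem, $X$ is smooth away from the origin.

We first bound the log discrepancies. The product of the $m_j$ is the $K$-th power of the product of all the variables. The coordinate hyperplanes form a log canonical pair, so every divisor $E$ over $\mathbb A^N$ satisfies
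\[
A_{\mathbb A^N}(E)\geq\frac1K\sum_{j=1}^M\ord_E(m_j)\geq L\ord_E(\fb).
\]
Take a log resolution of $\fb$ that is an isomorphism away from the origin. Since $f$ is general, the strict transform of $X$ is smooth and meets the exceptional divisors transversally. By adjunction, an exceptional divisor $E$ induces log discrepancy $A_{\mathbb A^N}(E)-\ord_E(\fb)\geq L-1$ on $X$. Hence $\operatorname{mld}_0(X)\geq L-1$.

Now pass to a general reduction, and let $R$ be its local ring at the origin. Fix $q>8L$, and put
\[
t=\Big\lceil\Big(1-\frac1{4L}\Big)q\Big\rceil,\quad c=\Big\lceil\Big(1-\frac1{8L}\Big)B\Big\rceil,\quad G=\prod_\sigma x_\sigma^t,\quad\fa=(z_1,\dots,z_M)+\fn^c.
\]
We claim that $Gf^{q-1}\in\fa^{[q]}$. Each term of $Gf^{q-1}$ is a scalar multiple of the product of $G\prod_jm_j^{n_j}$ with $n_0$ of the $T$-th powers, where $n_0+\sum_jn_j=q-1$. Put $\lambda_j=n_j/q$. There are three cases.

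If some $\lambda_j\geq1/K$, the term is divisible by $z_j^q$.

If $\sum\lambda_j<1/2$, then $n_0\geq q/4$. The term then has degree at least $(B+N)q$, so it lies in $(\fn^c)^{[q]}$.

In the remaining case, choose $\sigma$ uniformly at random and put $\gamma_\sigma=\sum_{j\in\sigma}\lambda_j$. Its mean is at least $1/(2L)$. The events $j\in\sigma$ are negatively correlated, so its variance is at most $\sum\lambda_j^2/L\leq1/(KL)$. By Chebyshev's inequality, $\gamma_\sigma<1/(4L)$ with probability at most $16L/K=1/(8L)$. Thus at least $c$ of the variables $x_\sigma$ have exponent at least $t+q/(4L)\geq q$. Again the term lies in $(\fn^c)^{[q]}$. This proves the claim.

By \eqref{eq.Fedder}, $G\in I_e(\fa R)$. On the other hand, $R/(z_1,\dots,z_M)$ is the local ring at the vertex of a diagonal hypersurface in the $x_\sigma$. There, $G$ is a nonzero homogeneous element of degree $tB<cq$. Hence $G\notin\fa^qR$, and $R$ is not diagonally $F$-regular by Theorem \ref{thm.containment}.
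\end{proof}

\section{Symbolic powers on cones over Fano complete intersections}

The rest of the paper proves the following theorem. Here \emph{very general} means that the coefficients are algebraically independent over $\mathbb Q$.

\begin{theorem}\label{thm.fano}
Let $R=\bC[x_1,\dots,x_N]/(f_1,\dots,f_c)$, where $f_i$ is a form of degree $D_i\geq2$ and $2\sum D_i\leq N$. Suppose that the $f_i$ are very general, or that $c=1$ and $f_1=\sum_j x_j^{D_1}$. Let $d=\dim R$. Then
\[
\fp^{(hn)}\subset\overline{\fp^n}\qquad\text{and}\qquad\fp^{(h(n+d-1))}\subset\fp^n
\]
for every prime $\fp$ of height $h$ and every $n\geq1$.
\end{theorem}

We will prove inequality (2) of \eqref{eq.chain} for $q=p$, with an error of size $O(1/p)$. The error disappears in characteristic zero. Write $\fm$ for the homogeneous maximal ideal, and put $a=N-\sum D_i$.

\begin{proposition}\label{prop.generation}
Let $R=k[x_1,\dots,x_N]/(f_1,\dots,f_c)$ be the cone over a smooth complete intersection. Suppose that $R/\fm^{[p]}$ vanishes in degrees greater than $a(p-1)+C$, where $C\geq0$. Then
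\[
v\big(J(u)\big)\leq v(u)+\frac Cp\,v(\fm)
\]
for all $u\in R^{1/p}$ and all real valuations $v$ that are nonnegative on $R$.
\end{proposition}

\begin{proof}
Grade $R^{1/p}$ by $\frac1p\mathbb Z$. By hypothesis, it is generated over $R$ in degrees at most $(a(p-1)+C)/p$. The generator $\Phi$ of $\sC_1$ over $R^{1/p}$ has degree $-a(p-1)/p$. Hence $\sC_1$ is generated over $R$ by homogeneous maps $\psi_i$ of degrees $\delta_i\leq C/p$.

Choose a variable $x$ with $v(x)=v(\fm)$. The ring $R_x$ is regular, so $R_x^{1/p}$ is a projective $R_x$-module. Thus there are elements $s_i\in R_x^{1/p}$ such that
\[
u=\sum_i\psi_i(u)\,s_i\qquad\text{for all }u\in R^{1/p}.
\]
Taking homogeneous components, we may assume that $s_i$ has degree $-\delta_i$. By the choice of $x$, the valuation $v$ is nonnegative on the degree zero part of $R_x$. Therefore $v(s_i)\geq-\delta_iv(x)\geq-(C/p)v(\fm)$, and the inequality follows.
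\end{proof}

We check the hypothesis for Fermat forms. We use the decomposition of Han and Monsky \cite{HM} and the following consequence of R.~Wilson's rank formula \cite{Wil}. If $2t+1\leq\sigma$ and $t+1<p$, then the inclusion matrix of $t$-subsets versus $(t+1)$-subsets of a $\sigma$-element set has rank $\binom\sigma t$ modulo $p$. Equivalently, multiplication by $\sum\epsilon_i$ is injective on the degree $t$ part of $k[\epsilon_1,\dots,\epsilon_\sigma]/(\epsilon_1^2,\dots,\epsilon_\sigma^2)$.

\begin{lemma}\label{lem.Fermat}
Let $f=x_1^D+\dots+x_N^D$, where $N\geq2D$ and $p>D$. Then the algebra $k[x_1,\dots,x_N]/(\fn^{[p]},f)$ vanishes in degrees greater than $(N-D)(p-1)+D^2$.
\end{lemma}

\begin{proof}
The algebra $B=k[x_1,\dots,x_N]/\fn^{[p]}$ is Gorenstein with socle degree $N(p-1)$. By duality, it suffices to show that multiplication by $f$ is injective on $B_j$ for $j\leq D(p-D-1)$.

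Put $y_i=x_i^D$. As a $k[y_1,\dots,y_N]$-module, $B=\bigoplus_\rho x^\rho B_\rho$, where $0\leq\rho_i<D$ and
\[
B_\rho=k[y_1,\dots,y_N]/(y_1^{n_1+1},\dots,y_N^{n_N+1}),\qquad n_i=\Big\lfloor\frac{p-1-\rho_i}D\Big\rfloor.
\]
Fix $\rho$, and put $\sigma=\sum n_i$. Then
\[
\sigma\geq\frac{N(p-D)-|\rho|}D\geq2(p-D)-\frac{|\rho|}D.
\]
Consider the part of $B_\rho$ of degree $t$ in the $y_i$, where $|\rho|+Dt\leq D(p-D-1)$. Then $t+1<p$ and $2t+1\leq\sigma$.

Divide $\epsilon_1,\dots,\epsilon_\sigma$ into blocks of sizes $n_i$, and send $y_i$ to the sum of the $i$-th block. Since $n_i<p$, this embeds $B_\rho$ in $k[\epsilon_1,\dots,\epsilon_\sigma]/(\epsilon_1^2,\dots,\epsilon_\sigma^2)$. It sends $f=\sum y_i$ to $\sum\epsilon_i$. Wilson's theorem now gives the injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fano}]
Put $C=\sum D_i^2$. We first show that, for any model of $R$ over $A$ and any dense open subset of $\Spec A$, there are closed points $\mu$ in that subset, of arbitrarily large characteristic, at which Proposition \ref{prop.generation} applies.

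In the Fermat case this is Lemma \ref{lem.Fermat}. In the very general case, fix $p>\max D_i$. Partition the variables into $c$ sets, the $i$-th of size at least $2D_i$, and take the Fermat form of degree $D_i$ in the $i$-th set. For these forms, $R/\fm^{[p]}$ is a tensor product of algebras as in Lemma \ref{lem.Fermat}, so it vanishes in degrees greater than $a(p-1)+C$. This vanishing is an open condition on the coefficients. It therefore holds on a dense open subset of the space of coefficients over $\mathbb F_p$. As $\Spec A$ dominates the space of coefficients over $\mathbb Z$, the required points $\mu$ exist for all large $p$.

Now let $0\neq g\in\fp^{(hn)}$. We may assume that $\fp\neq0$, and that $\fp\neq\fm$ because $\fm^{(hn)}=\fm^{hn}$. Then $R_\fp$ is regular. So there are $z_1,\dots,z_h\in\fp$ and $w\notin\fp$ with $wg\in(z_1,\dots,z_h)^{hn}$. Let $v$ be a Rees valuation of $\fp$, given by a prime divisor on the normalized blowup.

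Spread out these data, and reduce modulo a point $\mu$ as above. We may assume that $w$ remains a nonzerodivisor modulo $\fp$, and that $v(g)$, $v(\fp)$ and $v(\fm)$ are unchanged. Put $j=\lceil p/n\rceil\leq p$. In the reduction,
\[
w^pg^j\in(z_1,\dots,z_h)^{hp}\subset\fp^{[p]}.
\]
Thus $wJ(g^{j/p})\subset\fp$, and so $J(g^{j/p})\subset\fp$. By Proposition \ref{prop.generation},
\[
v(\fp)\leq\Big(\frac1n+\frac1p\Big)v(g)+\frac Cp\,v(\fm).
\]
Letting $p\to\infty$ gives $v(g)\geq n\,v(\fp)$. As this holds for all Rees valuations of $\fp$, we have $g\in\overline{\fp^n}$.

Finally, $R$ has rational singularities, since it is the cone over a smooth Fano complete intersection. The Brian\c con--Skoda theorem of Lipman and Teissier \cite[Theorem 2.1]{LT} gives $\overline{\fp^{n+d-1}}\subset\fp^n$. This proves the second containment.
\end{proof}

\begin{remark}\label{rem.small}
Take a hypersurface of degree $D$ in $N=2D$ variables. Lemma \ref{lem.isotropic}, with all weights equal to $1$, shows that each of its reductions has $F$-signature at most $2D(D/2)^{2D-1}/(2D-1)!$. By Stirling's formula, this tends to zero exponentially in $D$. So the constant $\lceil h/s\rceil$ of \cite{LP} is exponentially large on these rings, while Theorem \ref{thm.fano} gives $h$.
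\end{remark}

We close with the two questions that these results suggest most directly.

\begin{question}
Does Theorem \ref{thm.fano} hold for every smooth complete intersection with $2\sum D_i\leq N$? Are these cones of diagonally $F$-regular type?
\end{question}

\begin{question}
Is there a constant $s_0<1$, independent of the dimension, such that $s(R)>s_0$ implies that $R$ is diagonally $F$-regular?
\end{question}

\end{document}
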